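\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm}

\title{Wireless Localization By Counting Guards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\section*{Abstract}
Eppstein, Goodrich, and Sitchinava proved that a polygon with $n\ge4$
vertices and $h$ holes can be defined by $n+2(h-1)$ wedges so that at
most three of them certify that a given point is inside. They cut the
polygon into tetragons, pentagons, and hexagons and examine the
possible shapes of each. We replace this examination by a single
counting argument: every simple $k$-gon with $k\ge4$ is the set of
points that lie in sufficiently many of $k-2$ wedges, and for even $k$
``sufficiently many'' means more than half.

\section{Introduction}
In \emph{wireless localization}, a mobile device proves that it is
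inside a region by presenting keys received from fixed directional
transmitters. Each transmitter is modeled as a \emph{guard}, an
infinite wedge of the plane whose angle may be convex, straight, or
reflex. Walls do not block a guard. The \emph{natural} guard at a
vertex of a polygon is the wedge spanned by the interior angle there.

The \emph{sculpture garden problem}~\cite{EGS} asks for few guards,
together with an AND/OR formula in the predicates ``$p$ lies in guard
$g$,'' such that the formula is true inside a given polygon $P$ and
false outside it. If the formula is a disjunction of conjunctions of
at most $t$ guards each, a device never has to present more than $t$
keys, and we say that \emph{certificates} have length at most $t$.
The main theorem of Eppstein, Goodrich, and Sitchinava~\cite{EGS} is
that $n+2(h-1)$ guards and certificates of length at most three
suffice for a polygon with $n$ vertices and $h$ holes. Here $n\ge4$
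is understood, as in their partition lemma, since a triangle needs two
guards. This paper gives a short proof of that theorem.

\subsection{Related Prior Work}
The proof in~\cite{EGS} trims the dual tree of a triangulation to
obtain pieces with four, five, or six sides, and has a lemma for each
size. These lemmas distinguish two kinds of tetragon, four kinds of
pentagon, and three kinds of hexagon. We keep their plan of grouping
triangles and spending one guard per triangle. What is new is the way
the pieces are guarded.

Fewer guards suffice when long certificates are allowed. Christ
{\it et al.}~\cite{CHOU} show that roughly $4n/5$ guards are enough
for a simple polygon and that roughly $3n/5$ may be needed. They also
show that $n-2$ is the exact bound if only natural guards and
halfplanes through edges are used. For guards placed at vertices,
Mishra and Christ~\cite{MC} give an upper bound of $8n/9$ and Damian
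{\it et al.}~\cite{DFOR} a lower bound of $\lfloor2n/3\rfloor-1$.
The $n-2$ bound of~\cite{CHOU} is the result closest to our
Lemma~\ref{lem:threshold}. Like the halfplane formulas of Dobkin
{\it et al.}~\cite{DGHS}, it comes from recursively splitting the
boundary at convex hull vertices. We too use a pair of hull vertices,
but need no recursion.

Our tool comes from the theory of polytopes. Lawrence~\cite{Law} and
Varchenko~\cite{Var} write a simple convex polytope as a signed sum of
cones, one per vertex, obtained by reversing some edge directions;
see Beck {\it et al.}~\cite{BHS} for an exposition and a more general
choice of reversals. Franklin~\cite{Fra} likewise represents polygons
by rays at their vertices. Lemma~\ref{lem:count} is a planar identity
of this kind, with negative cones replaced by their complements, and
we claim no novelty for its idea. Our observation is that two of its
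terms can be discarded, leaving a monotone formula of exactly the size
required.

\subsection{Our Results}
We prove the following.
\begin{enumerate}
\item
A simple $k$-gon with $k\ge4$ is defined by a threshold rule on $k-2$
guards placed at its vertices. For even $k$ the rule is a majority
vote (Lemma~\ref{lem:threshold}).
\item
The theorem of~\cite{EGS} follows, with every guard at a vertex
(Theorem~\ref{thm:main}). The proof never asks which vertices are
reflex, assumes no general position, and uses no outside result except
that polygons can be triangulated.
\end{enumerate}
The problem is posed in~\cite{EGS} without a rule for points lying
exactly on the border of a wedge, and we settle such points by a
standard tie-breaking rule. For readers who require every wedge to be
closed, the appendix proves the same bounds under that convention.
It is not used in the proof of Theorem~\ref{thm:main}.

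\section{Threshold Guard Placements}
\label{sec:threshold}
In this section we guard a simple polygon by counting. Call a point
\emph{generic} if it is on no line through two vertices of the polygon.
All our wedges are bounded by such lines. To break ties, fix a
direction $s$ parallel to none of them, and let a point $p$ on the
border of a guard belong to the guard if $p+\varepsilon s$ does for
all small $\varepsilon>0$. A formula then has the same value at $p$ as
at the generic point $p+\varepsilon s$. So if it is correct at generic
points, it is correct throughout the interior and the exterior of the
polygon, and we need consider only generic points.

Let $Q$ be a simple polygon with vertices $v_1,\dots,v_k$ in
counterclockwise order, indices modulo $k$; straight angles are
allowed. Draw an arrow along each edge $v_iv_{i+1}$, pointing either
way, and let $d_i$ be its direction. Let $g_i$ be the guard at $v_i$
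that sweeps counterclockwise from direction $d_i$ to direction
$d_{i-1}$ (it is empty if the two agree). Note that $g_i$ is the
natural guard if both arrows leave $v_i$, and is the reflection of the
natural guard through $v_i$ if both arrows enter $v_i$.

\begin{lemma}
\label{lem:count}
Let the angles of $g_1,\dots,g_k$ sum to $2\pi c$. Then every point
outside $Q$ lies in exactly $c$ of these guards, and every point inside
$Q$ lies in exactly $c+1$.
\end{lemma}

\begin{proof}
The $2k$ rays bounding the guards come in pairs, one pair per edge.
The edge $v_iv_{i+1}$ has two rays of direction $d_i$: one from $v_i$
with $g_i$ on its left, and one from $v_{i+1}$ with $g_{i+1}$ on its
right. Beyond the head of the arrow the two rays coincide, so a point
crossing them leaves one guard and enters the other. Along the edge
itself only the ray from the tail is present, and its guard lies to the
left of $v_iv_{i+1}$, as $Q$ does. Adding up over the pairs, the number
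of guards containing a moving point rises by one when the point enters
$Q$, falls by one when it leaves, and otherwise stays the same.

The ranges of directions of $g_k,g_{k-1},\dots,g_1$ fit end to end, so
they wrap $c$ times around the circle. Hence a point far away in
direction $s$ lies in exactly $c$ guards.
\end{proof}

\begin{lemma}
\label{lem:threshold}
For every simple polygon $Q$ with $k\ge4$ vertices there are $k-2$
guards at vertices of $Q$ and a number $t$, with $1\le t\le k-2$, such
that a point is inside $Q$ if and only if it lies in at least $t$ of
the guards. If $k$ is even, we may take $t=k/2$.
\end{lemma}

\begin{proof}
The convex hull of $Q$ has at least three corners. Since $k\ge4$, two
of them, $u$ and $w$, are not adjacent on $Q$. Point the four arrows at
$u$ and $w$ toward these vertices, and the others arbitrarily. The
guard at $u$ is then the reflected natural guard, so a supporting line
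at $u$ separates it from $Q$, and the same holds at $w$. Discard these
two guards. By Lemma~\ref{lem:count}, points inside $Q$ still lie in
$t=c+1$ of the remaining $k-2$ guards, while points outside lie in at
most $c$.

If $k$ is even, choose among three corners two whose indices have the
same parity, and point every arrow toward its endpoint of that parity.
Now every guard is a natural guard or the reflection of one. Their
angles therefore sum to $(k-2)\pi$, which gives $t=c+1=k/2$.
\end{proof}

For example, take the pentagon with vertices $A=(0,4)$, $B=(-4,0)$,
$C=(-1,1)$, $D=(1,1)$, $E=(4,0)$. Let $u=B$ and $w=E$, and point the
remaining arrow from $C$ to $D$. We obtain the natural guards at $A$
and $C$ and the thin wedge at $D$ between $DE$ and the extension of
$CD$. The pentagon consists of the points in two of these
three.\footnote{The pentagon lemma in the arXiv version of~\cite{EGS}
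always takes the conjunction of its guards. No conjunction defines this
pentagon: some guard must have a ray along $CD$, and that ray passes
through one of the interior points $(\pm2,1)$. The statement of their
lemma is unaffected, being the case $k=5$ of
Lemma~\ref{lem:threshold}.}

\section{Short Certificates For Arbitrary Polygons}
Lemma~\ref{lem:threshold} gives $t\le3$ whenever $k\le6$, so it remains
to cut the polygon into pieces of that size. We use the familiar fact
that a minimal edge cover of a graph consists of stars.

\begin{lemma}
\label{lem:stars}
In a triangulation by diagonals of a polygon $P$ with at least four
vertices, the triangles can be partitioned into groups, each consisting
of a central triangle and one, two, or three of its neighbors. A group
of $j$ triangles forms a simple polygon with $j+2$ vertices.
\end{lemma}

\begin{proof}
Every node of the dual graph has degree one, two, or three. Delete dual
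edges for as long as this is possible without isolating a node. Each
remaining edge then has an endpoint of degree one, so each component is
a star with one, two, or three edges. These stars are the groups.

Two neighbors of a central triangle share one of its vertices. If they
shared anything more, they would share an edge, and the three triangles
would surround that vertex. This is impossible because the vertex is on
the boundary of $P$. So the union of a group is a simple polygon.
\end{proof}

\begin{theorem}[Eppstein, Goodrich, and Sitchinava~\cite{EGS}]
\label{thm:main}
For every polygon with $n\ge4$ vertices and $h$ holes, the sculpture
garden problem has a solution with at most $n+2(h-1)$ guards and
certificates of length at most three.
\end{theorem}

\begin{proof}
Triangulate the polygon into $n+2(h-1)$ triangles, group them by
Lemma~\ref{lem:stars}, and apply Lemma~\ref{lem:threshold} to each
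group. This uses one guard per triangle. The threshold $t$ is $2$ for a
tetragon, at most $3$ for a pentagon, and $3$ for a hexagon. The formula
is the disjunction, over all groups, of all conjunctions of $t$ guards
of the group.
\end{proof}

\section{Conclusion and Open Problems}
The count explains both numbers in the theorem. A piece needs two fewer
guards than it has vertices because two guards can be turned away from
it, and certificates have length three because three is a majority of
four. We close with two questions that we cannot answer.
\begin{enumerate}
\item
Is there a constant $\gamma<1$ such that $\gamma n+O(1)$ guards suffice
for every simple polygon, with certificates of length three?
\item
How many guards does a simple $n$-gon need in the worst case if the
formula must be a single threshold rule?
\end{enumerate}

\appendix
\section{Closed Wedges}
Lemma~\ref{lem:count} assigns a ray shared by two guards to just one of
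them. If all wedges must be closed, the pieces can instead be guarded
directly, at the price of some cases and of guards that need not stand
at vertices. The tetragon case below and the filling of a triangular
pocket follow~\cite{EGS}.

\begin{theorem}
The bounds of Theorem~\ref{thm:main} can also be attained with closed
wedges and a formula that is true exactly on the closed polygon.
\end{theorem}

\begin{proof}
It suffices to define each closed piece $Q$ of Lemma~\ref{lem:stars}
with one guard per triangle and certificates of length at most three.

\emph{Tetragons.} A tetragon consists of two triangles on opposite
sides of a diagonal. On each side of the line through the diagonal, the
natural guards at its two ends intersect in the triangle on that side.
So their conjunction defines the tetragon. Two natural guards also
define a triangle.

\emph{Hexagons.} We cut $Q$ into two tetragons. Let $ABC$ be the
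central triangle and $BCa$, $CAb$, $ABc$ its neighbors. If one neighbor,
say $BCa$, forms a strictly convex tetragon with $ABC$, cut along $Aa$.
Otherwise, direct each side of $ABC$ toward the end at which the
corresponding tetragon has angle at least $\pi$. Two of the three sides
form a directed path, say $C\to B\to A$. Because $B\to A$, the extension
of $cA$ beyond $A$ runs in the angle $BAC$, not along $AB$, and so
reaches $BC$. Because $C\to B$, the edge $Ba$ has no point strictly on
$C$'s side of the line $AB$. The extension therefore leaves $BCa$ at a
point $p$ of $aC$. Cutting along $Ap$ gives the tetragons $cBap$ and
$ApCb$, the latter being a triangle if $p=C$.

\emph{Pentagons.} If $Q$ is convex, intersect the natural guards at
three vertices that touch all five edges. Otherwise $Q$ has a pocket,
bounded by a segment $uw$ of the hull boundary and a chain of edges of
$Q$. At most two vertices are interior to the hull, so the chain has
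two or three edges.

If the chain is $wxu$, filling the pocket gives a tetragon. The open
convex angle $wxu$ meets the hull only in the pocket, so $Q$ is the
intersection of this tetragon with the natural guard at $x$.

If the chain is $wxyu$, the hull is a triangle $uvw$, and by symmetry
we may assume that $ux$ is a diagonal of the pocket. Let $W$ be the
natural guard of $Q$ at $v$, let $X$ be the open angle of the pocket at
$x$, and let $H$ be the open halfplane bounded by the line $uy$ and
containing $w$. We claim that $W\setminus Q=W\cap X\cap H$. Strictly on
$v$'s side of the line $uw$, the set $H$ agrees with the open angle of
the pocket at $u$, so there the claim is the tetragon case applied to
the pocket. The points $u$ and $w$ belong to neither side of the
equation. Every other point of $W$ is outside $Q$, and it lies in
$X\cap H$ because the segments joining it to $x$ and to $y$ meet the
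open segment $uw$, which lies in $X\cap H$. This proves the claim, and
so $Q=W\cap(X^c\cup H^c)$, a formula in three closed guards.
\end{proof}

\end{document}
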